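\documentclass{amsart}
\usepackage[margin=1.4in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{question}[lemma]{Question}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}

\newcommand{\tb}{\tilde{\beta}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pr}{\mathrm{pr}}

\title{On the homology of Boolean intervals of finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Balodi and Palcoux asked whether the coset poset of a Boolean interval of finite groups is always Cohen-Macaulay, and whether its dual Euler totient is at least $2^{n-1}$ at rank $n$. We answer both questions negatively. Let $T$ be a nonabelian finite simple group and $d$ the least degree of a nontrivial complex representation of $T$. For the Kurzweil dual over $T$ of any group-complemented Boolean interval of rank $n$, we prove that the coset poset has reduced rational homology in exactly its top $\lfloor n/(d+1)\rfloor+1$ degrees, and is Cohen-Macaulay if and only if $n\le d$. For an arbitrary Boolean interval, with $s$ coatoms not of almost simple or product action type, we prove that this homology vanishes below degree $3s/4-1$. If $s=n$, the top Betti number is at least $2^{n-1}$. Both bounds are sharp. We also show that the dual Euler totient can be negative, and that torsion of every order occurs at rank $3$.
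\end{abstract}

\maketitle

\section{Introduction}

Ore \cite{or} proved that a finite group $G$ is generated by a single coset of a subgroup $H$ whenever the lattice $[H,G]$ of intermediate subgroups is distributive. Looking for a representation-theoretic dual of this theorem, Balodi and Palcoux \cite{bp} were led to the topology of Boolean intervals, which is our subject. All groups below are finite, and all representations are complex and finite dimensional.

Let $C(H,G)$ be the poset of cosets $Kg$ with $H\le K<G$, and let $\hat C(H,G)=C(H,G)\sqcup\{\emptyset,G\}$. Write $\tb_k(H,G)$ for the reduced Betti numbers of the order complex $\Delta(C(H,G))$. As in \cite{bp}, Betti numbers and the Cohen-Macaulay property are taken over $\mathbb C$. If $[H,G]$ is Boolean of rank $n$, this complex has dimension $n-1$, and the \emph{dual Euler totient} is
$$\hat\varphi(H,G):=\sum_{K\in[H,G]}\mu(H,K)|G:K|=\sum_{c=0}^{n}(-1)^c\,\tb_{n-1-c}(H,G).$$
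Its conjectured nonvanishing \cite[Conjecture 1.5]{bp} is a relative form of a problem of Brown \cite{br,sw}. Two stronger properties were proposed in \cite[Question 1.8 and p.~58]{bp}.

\begin{question}[Balodi and Palcoux]\label{Q}
Let $[H,G]$ be Boolean of rank $n\ge1$.
\begin{itemize}
\item[(a)] Is $\hat C(H,G)$ Cohen-Macaulay, with $\tb_{n-1}(H,G)\neq0$?
\item[(b)] Is $\hat\varphi(H,G)\ge 2^{n-1}$?
\end{itemize}
\end{question}

They proved (a) for \emph{group-complemented} intervals, those in which $G$ is the product of each member and its lattice complement. They also obtained it at rank $2$, at index less than $32$, and, from the theory of buildings, for Borel subgroups. Lucchini, Moscatiello, Palcoux and Spiga \cite[Theorem 1.2]{lmps} established (b) at rank at most $3$, for group-complemented intervals, for Borel subgroups, and for $G$ solvable, alternating or symmetric. The dual of Ore's theorem was proved by other means in \cite{p1}.

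After the preliminaries of Section \ref{prelim}, we study in Section \ref{diag} the following construction, due to Kurzweil \cite{ku}. The letter $T$ always denotes a nonabelian simple group, and $d=d(T)$ is the least degree of a nontrivial representation of $T$.

\begin{definition}\label{dual}
Let $\Omega$ be the set of right cosets of $H$ in $G$, and $D\le T^\Omega$ the group of constant functions. The \emph{$T$-dual} of $[H,G]$ is the interval
$$[H^*,G^*]:=[D\times G,\ T^\Omega\rtimes G].$$
\end{definition}

As a lattice it is the reverse of $[H,G]$, so it is Boolean whenever $[H,G]$ is. Our main theorem locates its homology.

\begin{theorem}\label{main}
Let $[H^*,G^*]$ be the $T$-dual of a Boolean group-complemented interval of rank $n\ge1$. Then
$$\tb_{n-1-c}(H^*,G^*)\ne0\quad\Longleftrightarrow\quad 0\le c\le \frac{n}{d(T)+1}.$$
Moreover, $\hat C(H^*,G^*)$ is Cohen-Macaulay if and only if $n\le d(T)$.
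\end{theorem}

For instance, let $m$ be square-free. The coset poset of the Boolean interval $[T\times \mathrm C_m,T\wr \mathrm C_m]$ is Cohen-Macaulay exactly when $m$ has at most $d(T)$ prime factors. So (a) fails at rank $4$ for $\mathrm A_5\wr \mathrm C_{210}$, whereas for the Monster the first failure is at rank $196884$.

In Section \ref{general} we bound the failure of (a) in general. The bound involves the primitive actions defined by the coatoms.

\begin{definition}\label{ptype}
Let $M$ be a maximal subgroup of $G$ with core $C$. We say that $M$ is of \emph{product type} if $G/C$ has a nonabelian minimal normal subgroup $N$ such that the projection of $N\cap (M/C)$ to some simple factor of $N$ is neither trivial nor onto.
\end{definition}

Among the eight O'Nan-Scott types (see \cite[Section 2]{lmps}), this singles out AS and PA.

\begin{theorem}\label{gen}
Let $[H,G]$ be any Boolean interval of rank $n$, and let $s$ be the number of its coatoms which are not of product type.
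\begin{itemize}
\item[(1)] $\tb_k(H,G)=0$ for all $k<3s/4-1$.
\item[(2)] If $s=n$, then $\tb_{n-1}(H,G)\ge2^{n-1}$.
\end{itemize}
Both bounds are sharp for every $s=n\geq1$.
\end{theorem}

Thus, without coatoms of product type, the bound in (b) holds for the top Betti number. The examples of Section \ref{examples} show that it fails for the totient, and that integral homology fails earlier than rational homology.

\begin{theorem}\label{ex}
\leavevmode
\begin{itemize}
\item[(1)] There are Boolean intervals with $\hat\varphi<0$, of rank $3601$ and of arbitrarily large rank.
\item[(2)] For all $n\ge3$ and $m\ge2$, there is a Boolean interval $[H,G]$ of rank $n$ such that $H_1(\Delta(C(H,G)),\mathbb Z)$ has an element of order $m$.
\end{itemize}
\end{theorem}

Part (1) also refutes the lower bound suggested for subfactor planar algebras in \cite[Section 6]{p2}. The complexes in (2) are not homotopy equivalent to wedges of spheres, so these posets have no EL-labeling or dual EL-labeling.

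Our vanishing results use Garland's method \cite{ga}, phrased through angles between fixed-point subspaces as in Dymara and Januszkiewicz \cite{dj}. The main new ingredient is Proposition \ref{indep}, an estimate which does not deteriorate with the rank. The matching cycles come from Cramer's rule. No proof depends on the classification of finite simple groups.

We do not address the nonvanishing of $\hat\varphi$; our examples satisfy $\hat\varphi\equiv\pm1 \pmod{|T|}$. Our estimates also give no information on coatoms of product type, which leaves the following question.

\begin{question}
Does Theorem \ref{gen} remain true if $s$ counts all the coatoms?
\end{question}

\tableofcontents

\section{Preliminaries}\label{prelim}

\subsection{Lattices basics}
Let $[H,G]$ be Boolean of rank $n$, with atoms $K_1,\dots,K_n$. For $S\subseteq[n]:=\{1,\dots,n\}$, put $K_S=\bigvee_{i\in S}K_i$, with $K_\emptyset=H$. We abbreviate $S\cup\{i\}$ and $S\setminus\{i\}$ to $S+i$ and $S-i$. The coatoms are the subgroups $M_i=K_{[n]-i}$. For a normal subgroup $N$ of $G$, put $N_S=K_S\cap N$.

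\begin{lemma}\label{supp}
Let $N$ be normal in $G$, with $G=HN$. Then $K\mapsto K\cap N$ is an isomorphism from $[H,G]$ onto the lattice of $H$-invariant subgroups between $H\cap N$ and $N$. Likewise, $Kg\mapsto Kg\cap N$ identifies $C(H,G)$ with the poset of right cosets in $N$ of the subgroups $N_S$, $S\ne[n]$.
\end{lemma}
\begin{proof}
By Dedekind's law, the inverse maps are given by left multiplication by $H$.
\end{proof}

If such an $N$ is an abelian minimal normal subgroup, then each $N_S$ is normal in $G$, and so $n\le1$.

\subsection{Order complex}
For poset topology, see \cite{wa}. A graded poset is \emph{Cohen-Macaulay} if the order complex of each open interval has reduced homology in its top dimension only. An open interval of $\hat C(H,G)$ is either the proper part of a Boolean lattice, which gives a sphere, or is isomorphic to some $C(H,K_U)$. Only the latter need to be examined.

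Let $X(H,G)$ be the simplicial complex whose vertices are the cosets $M_ig$, and whose faces are the sets of such cosets having a common element. Its faces $\{M_ig: i\notin S\}$ correspond bijectively to the cosets $K_Sg$, so $\Delta(C(H,G))$ is its barycentric subdivision. The link of $M_ig$ is isomorphic to $X(H,M_i)$, and deleting all the cosets of $M_i$ leaves $X(K_i,G)$. For $n\ge2$ the complex is connected, since the coatoms generate $G$.

The next lemma is a relative version of Brown's join decomposition \cite{br}.

\begin{lemma}\label{join}
Let $N$ be normal in $G$. Write $HN=K_I$ and $J=[n]\setminus I$. Then $X(H,G)$ is the join of $X(K_I,G)$ and $X(K_J,G)$.
\end{lemma}
\begin{proof}
Each coatom contains exactly one of $K_I$ and $K_J$. The product $K_IK_J=NK_J$ is a subgroup, hence equals $G$. So every coset $K_Ig$ meets every coset $K_Jg'$.
\end{proof}

\subsection{Fixed-point subspaces}\label{fixed}
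Let $N$ be normal in $G$ with $G=HN$; the case $N=G$ is allowed. For a representation $V$ of $N$, let $V_S$ be the subspace fixed by $N_S$. Put $\eps(i,S)=(-1)^{|\{j\in S\,:\,j<i\}|}$, and define a chain complex by
$$\mathcal K_c(V)=\bigoplus_{|S|=c}V_S,\qquad (\partial x)_R=\sum_{i\notin R}\eps(i,R)\,x_{R+i}.$$
Let $h_c(V)$ be the dimension of its homology in degree $c$.

\begin{lemma}\label{betti}
We have $\tb_{n-1-c}(H,G)=\sum_V\dim(V)\,h_c(V)$, where $V$ runs over the irreducible representations of $N$ up to equivalence.
\end{lemma}
\begin{proof}
Let $N$ act by left translation on the space $F$ of functions $N\to\mathbb C$. Then $F_S$ is the space of functions on the right cosets of $N_S$. By Lemma \ref{supp}, $\mathcal K_c(F)$ is the term of degree $n-1-c$ in the augmented cochain complex of $X(H,G)$. Order the vertices $M_ig$ of each face by increasing $i$. The signs in the coboundary are then $(-1)^{i-1}\eps(i,R)$, and multiplying $x_S$ by $\prod_{i\in S}(-1)^{i-1}$ turns the coboundary into $\partial$. Hence $\tb_{n-1-c}(H,G)=h_c(F)$. Now decompose the regular representation $F$.
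\end{proof}

\subsection{Subdirect subgroups}
A subgroup $L\le T^\Omega$ is \emph{subdirect} if it projects onto every factor. Scott's lemma \cite[p.~328]{sc} states that then $L=\prod_{b\in\pi}\pr_b(L)$ for a unique partition $\pi$ of $\Omega$ such that each projection $\pr_b(L)\le T^b$ is \emph{diagonal}, that is, maps isomorphically onto each factor of $T^b$. We call $\pi$ the \emph{partition of $L$}. In particular, a proper subdirect subgroup meets some factor trivially.

\begin{lemma}\label{over}
Let $L\le T^\Omega$ be subdirect with partition $\pi$. The subgroups containing $L$ are exactly the subgroups $\prod_{b\in\sigma}\pr_b(L)$, one for each partition $\sigma$ refining $\pi$.
\end{lemma}
\begin{proof}
These subgroups contain $L$ and have distinct partitions. Conversely, any $L'\ge L$ is subdirect, say with partition $\sigma$. For $b\in\sigma$, the subgroup $\pr_b(L)$ of $\pr_b(L')\simeq T$ has order at least $|T|$. So the two are equal, and $b$ lies in a single block of $\pi$.
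\end{proof}

Since $T$ is perfect, its representations have determinant $1$. Moreover $d(T)\ge3$. Indeed, an irreducible representation of degree $2$ would force $|T|$ to be even, while the only involution of $\mathrm{SL}_2(\mathbb C)$ is central. We have $d(\mathrm A_5)=3$.

\section{Diagonal intervals and Cohen-Macaulay coset posets}\label{diag}

\subsection{Diagonal intervals}
Let $\Omega$ be a nonempty subset of a product $\Omega_1\times\dots\times\Omega_n$ of finite sets. For $S\subseteq[n]$, let $\pi_S$ be the partition of $\Omega$ in which two points share a block when their coordinates in $S$ agree.

\begin{definition}\label{Tdiag}
A Boolean interval $[H,G]$ of rank $n\geq1$ is \emph{$T$-diagonal} if $G=HN$ for a normal subgroup $N$ which can be identified with $T^\Omega$, with $\Omega$ as above, so that $N_S$ is subdirect with partition $\pi_S$ for every $S\ne\emptyset$.
\end{definition}

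If $[H,G]$ is $T$-diagonal and $U\ne\emptyset$, then $[H,K_U]$ is $T$-diagonal with normal subgroup $N_U$. To see this, restrict functions to a set of representatives of the blocks of $\pi_U$.

\begin{lemma}\label{kurz}
The $T$-dual of a Boolean interval $[H,G]$ of rank $n\geq1$ is Boolean of rank $n$ and $T$-diagonal. Its subgroup $N_S$ consists of the functions $\Omega\to T$ depending only on the coordinates in $S$. If $[H,G]$ is group-complemented, then $\Omega=\Omega_1\times\dots\times\Omega_n$, with $|\Omega_i|=|G:M_i|$.
\end{lemma}
\begin{proof}
Let $\Omega_i$ be the set of right cosets of $M_i$, and embed $\Omega$ by $Hg\mapsto(M_ig)_i$. By Lemma \ref{over} and Dedekind's law, the overgroups of $H^*$ correspond to the $G$-invariant partitions of $\Omega$: to a partition one associates the functions constant on its blocks. These partitions are given by the right cosets of the subgroups $\bigcap_{i\in S}M_i$, so they are the $\pi_S$.

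If $G=M_iK_i$ for all $i$, then $K_i$ moves the $i$th coordinate of the point $H\in\Omega$ to any value and fixes the others. By transitivity, any single coordinate of any point can be changed arbitrarily within $\Omega$. So $\Omega$ is the whole product.
\end{proof}

\subsection{Angles between fixed-point subspaces}
From now on, representations carry invariant inner products. The following standard computation is a form of the Temperley-Lieb relation for Jones projections \cite{jo}, also known as monogamy of entanglement.

\begin{lemma}\label{TL}
Let $W,A,B$ be representations of $T$, with $W$ irreducible. On $W\otimes A\otimes B$, the orthogonal projections
$$P=\frac1{|T|}\sum_{t\in T}W(t)\otimes A(t)\otimes1,\qquad Q=\frac1{|T|}\sum_{t\in T}W(t)\otimes1\otimes B(t)$$
satisfy $\|PQ\|\le1/\dim(W)$.
\end{lemma}
\begin{proof}
Let $\chi$ be the character of $W$ and $m=\chi(1)$. For $Z\in\mathrm{End}(W)$, the operator $P(Z\otimes1\otimes1)P$ is unchanged when $Z$ is conjugated by $W(t)$. By averaging and Schur's lemma, it equals $m^{-1}\mathrm{tr}(Z)P$. Hence
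$$PQP=m^{-2}P(1\otimes1\otimes\Pi),\qquad\text{where }\ \Pi=\frac m{|T|}\sum_{t\in T}\chi(t)B(t).$$
The operator $\Pi$ is the orthogonal projection onto the $W^*$-isotypic component of $B$. So $\|PQ\|^2=\|PQP\|\le m^{-2}$.
\end{proof}

A direct use of this lemma would give the next inequality with the constant $1+(n-1)/d$. The point is to remove the factor $n-1$. Bounds of this kind are called spectral independence in \cite{alo}.

\begin{proposition}\label{indep}
Let $[H,G]$ be $T$-diagonal of rank $n\ge2$, and let $V$ be a representation of $N$ without nonzero $N$-fixed vectors. If $y_i\in V_{[n]-i}$ for $1\le i\le n$, then
$$\Big\|\sum_iy_i\Big\|^2\le\Big(1+\frac1d\Big)\sum_i\|y_i\|^2.$$
\end{proposition}
\begin{proof}
Both sides are additive over an orthogonal decomposition of $V$. So we may assume that $V=\bigotimes_{\omega\in\Omega}W_\omega$, where each $W_\omega$ is an irreducible representation of $T$. The set $\Lambda$ of points $\omega$ with $W_\omega$ nontrivial is nonempty.

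Call the blocks of $\pi_{[n]-i}$ the \emph{$i$-lines}. The group $N_{[n]-i}$ is a product of diagonal subgroups, one on each $i$-line. Let $P_i$ be the orthogonal projection onto $V_{[n]-i}$, and put $I=\{i:P_i\ne0\}$ and $r=|I|-1$. We may assume that $r\ge1$.

Fix $\omega_0\in\Lambda$. For each $k\in I$, the $k$-line through $\omega_0$ contains another point $\omega_k$ of $\Lambda$. Otherwise the diagonal subgroup on that line would act on $V$ through $W_{\omega_0}$ alone, forcing $P_k=0$.

Let $i\ne j$ be in $I$, and call the blocks of $\pi_{[n]-i-j}$ \emph{planes}. Each plane is a union of $i$-lines and a union of $j$-lines. So $V$, $P_i$ and $P_j$ factor as tensor products over the planes $F$, and
$$\|P_iP_j\|=\prod_F\|P_i^FP_j^F\|.$$
Every factor is at most $1$. Suppose that $F$ contains a point $\omega\in\Lambda$. The $i$-line and the $j$-line through $\omega$ meet only in $\omega$. Identify their diagonal subgroups with $T$ by evaluation at $\omega$, and let $P$ and $Q$ be the projections onto their fixed-point subspaces. Lemma \ref{TL} applies with $W=W_\omega$, taking for $A$ and $B$ the tensor products over the remaining points of the two lines. Since $P_i^F\le P$ and $P_j^F\le Q$, we get $\|P_i^FP_j^F\|\le1/d$.

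The point $\omega_k$ differs from $\omega_0$ exactly in the $k$th coordinate. Hence the $r$ points $\omega_0$ and $\omega_k$, $k\in I\setminus\{i,j\}$, lie in distinct planes. It follows that $\|P_iP_j\|\le d^{-r}$. Therefore
$$\Big\|\sum_iy_i\Big\|^2\le\sum_i\|y_i\|^2+d^{-r}\sum_{\substack{i,j\in I\\ i\ne j}}\|y_i\|\|y_j\|\le(1+rd^{-r})\sum_i\|y_i\|^2.$$
Finally, $rd^{-r}\le1/d$ for every integer $r\ge1$.
\end{proof}

\subsection{Vanishing of homology}

\begin{theorem}\label{vanish}
Let $[H,G]$ be $T$-diagonal of rank $n$. Then $\tb_{n-1-c}(H,G)=0$ whenever $c>n/(d+1)$. If $n\le d$, then $\hat C(H,G)$ is Cohen-Macaulay.
\end{theorem}
\begin{proof}
We may assume that $1\le c\le n$. Let $V$ be a representation of $N$, and let $x\in\mathcal K_c(V)$ be a cycle orthogonal to all boundaries. By Lemma \ref{betti}, it suffices to show that $x=0$.

For $|U|=c+1$ and $i\in U$, put $z_{U,i}=\eps(i,U)x_{U-i}$. If $U=R\sqcup\{i,j\}$, then $\eps(i,R)\eps(j,R)=-\eps(i,U)\eps(j,U)$. So expanding $\|\partial x\|^2=0$ gives
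\begin{equation}\label{garland}
c\|x\|^2=\sum_U\sum_{\substack{i,j\in U\\ i\ne j}}\langle z_{U,i},z_{U,j}\rangle
=\sum_U\Big(\Big\|\sum_{i\in U}z_{U,i}\Big\|^2-\sum_{i\in U}\|z_{U,i}\|^2\Big).
\end{equation}

Fix $U$. Since $x$ is orthogonal to the boundary of each vector of $V_U$, the sum $\sum_iz_{U,i}$ is orthogonal to $V_U$. It therefore equals $\sum_iy_i$, where $y_i$ is the component of $z_{U,i}$ in $V_U^\perp$. We have $y_i\in V_{U-i}$, because $V_U\subseteq V_{U-i}$, and $\|y_i\|\le\|z_{U,i}\|$. Apply Proposition \ref{indep} to $[H,K_U]$ and the representation $V_U^\perp$ of $N_U$. It shows that the term indexed by $U$ in \eqref{garland} is at most $d^{-1}\sum_{i\in U}\|x_{U-i}\|^2$.

Each set of size $c$ lies in $n-c$ sets $U$. Thus
$$c\|x\|^2\le\frac{n-c}{d}\,\|x\|^2,$$
and $c(d+1)>n$ forces $x=0$. The last assertion follows by applying the first to each $[H,K_U]$.
\end{proof}

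\subsection{Cycles from Cramer's rule}
Let $W$ be a nontrivial irreducible representation of $T$ of degree $d$. Let $E$ be the space of multilinear forms in the arguments
$$(\xi,w_0,\dots,w_d)\in W^*\times W^{d+1}.$$
The group $T^{d+2}$ acts on $E$, with one factor for each argument. For $0\le a\le d$, consider the nonzero form
$$u_a=(-1)^a\,\xi(w_a)\det(w_0,\dots,\widehat{w_a},\dots,w_d).$$
Since $T$ acts on $W$ with determinant $1$, the form $u_a$ is fixed by $(t,t_0,\dots,t_d)$ whenever $t=t_a$ and the $t_b$ with $b\ne a$ are all equal. The sum of the $u_a$ is alternating in $d+1$ vectors of $W$, so
\begin{equation}\label{cramer}
u_0+u_1+\dots+u_d=0.
\end{equation}
This is Cramer's rule, one of the classical relations between invariants of $\mathrm{SL}_d$ \cite{we}.

\begin{proof}[Proof of Theorem \ref{main}]
By Lemmas \ref{betti} and \ref{kurz} and Theorem \ref{vanish}, it remains to find, for $0\le c\le n/(d+1)$, a representation $V$ of $N=T^\Omega$ with $h_c(V)\ne0$. Here $\Omega=\prod_i\Omega_i$. Naming two elements of each $\Omega_i$, we regard $\{0,1\}^n$ as a subset of $\Omega$.

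For $c=0$, let $f\in N$ act on $V=W\otimes W^*$ through $f(0,\dots,0)$ on the first factor and $f(1,\dots,1)$ on the second. Then $V_\emptyset\ne0$ and $V_{\{i\}}=0$ for all $i$, so $h_0(V)\ne0$.

Let $c\ge1$. Partition $[n]$ into consecutive intervals $J_1,\dots,J_c$ of size at least $d+1$, and choose $I_l\subseteq J_l$ of size $d+1$. Let $p_l\in\{0,1\}^n$ be the indicator vector of $J_l$, and $e_i$ that of $\{i\}$.

Take $V=E^{\otimes c}$. In the $l$th copy of $E$, index the arguments $w_i$ and the forms $u_i$ by $i\in I_l$. Let $f\in N$ act on this copy through $f(p_l)$ on $\xi$ and through $f(e_i)$ on $w_i$. Call $S=\{i_1,\dots,i_c\}$ a \emph{transversal} if $i_l\in I_l$ for all $l$. Define
$$x_S=u_{i_1}\otimes\dots\otimes u_{i_c}$$
for transversals, and $x_S=0$ for the other sets of size $c$.

\smallskip\noindent\emph{The family $x$ is a chain.} Let $S$ be a transversal and $f\in N_S$. On the coordinates in $S$, the point $p_l$ agrees with $e_{i_l}$, and the points $e_i$ with $i\in I_l-i_l$ are all zero. So $f(p_l)=f(e_{i_l})$, and $f$ takes one value on these other points. Hence $f$ fixes each $u_{i_l}$, and $x_S\in V_S$.

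\smallskip\noindent\emph{It is a cycle.} The component $(\partial x)_R$ can be nonzero only if $R$ is a transversal with one element removed, say that of $I_l$. Then $\eps(i,R)=(-1)^{l-1}$ for all $i\in I_l$, and $(\partial x)_R=0$ by \eqref{cramer}.

\smallskip\noindent\emph{It is not a boundary.} Let $S$ be a transversal and $U\supsetneq S$. Then $U$ contains two elements $i,j$ of some $J_l$. Among the points used to define $V$, only $p_l$ has both coordinates $i$ and $j$ equal to $1$. Consider the functions which are constant on $\{\omega:\omega_i=\omega_j=1\}$ and trivial elsewhere. They form a copy of $T$ in $N_U$ which acts only on the argument $\xi$ of the $l$th copy of $E$. So $V_U=0$. Every boundary therefore has zero component at $S$, whereas $x_S\ne0$.
\end{proof}

\section{Betti numbers of general Boolean intervals}\label{general}

\subsection{Coatoms of product type}
We first show that coatoms not of product type remain so in lower intervals.

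\begin{lemma}\label{crit}
Let $M$ be maximal in $G$, and let $L$ be a normal subgroup of $G$ not contained in $M$. In each of the following cases, $M$ is not of product type:
\begin{itemize}
\item[(1)] $L$ is abelian, or $M\cap L=1$;
\item[(2)] $L=L_1\times\dots\times L_r$, and $M\cap L$ projects onto every $L_b$.
\end{itemize}
\end{lemma}
\begin{proof}
Use bars for images modulo the core of $M$, and suppose that $N$ is as in Definition \ref{ptype}. Since $\bar G=\bar MN$, the group $\bar M$ is transitive on the simple factors of $N$. So all the projections of $\bar M\cap N$ are proper and nontrivial.

We have $N\le\bar L$. Otherwise $\bar L$ would centralize $N$, and $\bar M\cap N$ would be normal in $\bar G=\bar M\bar L$. As $\bar M\cap\bar L=\overline{M\cap L}$, this excludes (1).

In case (2), some $\bar L_b$ does not centralize $N$. Then $N\cap\bar L_b\ge[N,\bar L_b]$ is a nontrivial normal subgroup of $N$, so it contains a simple factor $T_0$. The other $\bar L_{b'}$ centralize $T_0$. Since $M\cap L$ projects onto $L_b$, every inner automorphism of $T_0$ is induced by an element of $\bar M$. The projection of $\bar M\cap N$ to $T_0$ is then normal in $T_0$, a contradiction.
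\end{proof}

\begin{lemma}\label{hered}
Let $M\ne M'$ be coatoms of a Boolean interval $[H,G]$. If $M$ is not of product type in $G$, then $M\cap M'$ is not of product type in $M'$.
\end{lemma}
\begin{proof}
We may assume that $H=M\cap M'$, so that the rank is $2$, and that $H$ is core-free in $G$. If the core $C$ of $M$ is nontrivial, then $G=CM'$. In that case $M'$ induces the same permutation group as $G$ on the cosets of $M$, with point stabilizer $H$, and we are done.

So let $C=1$, and let $N$ be a minimal normal subgroup of $G$. By hypothesis, either $N$ is abelian, or $M\cap N$ is trivial or subdirect. If $N\le M'$, then $H\cap N=M\cap N$, and Lemma \ref{crit} applies to $H<M'$ with $L=N$.

Otherwise $G=HN$. By Lemma \ref{supp} and the remark following it, $N$ is nonabelian and $M\cap N\neq1$. So $M\cap N$ is a proper subdirect subgroup. Put $L=M'\cap N$. This is normal in $M'$, it is not contained in $H$, and $H\cap L=H\cap N$. If $H\cap N=1$, apply Lemma \ref{crit}(1).

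If $H\cap N\ne1$, let $R$ be the product of its projections to the simple factors. Then $R$ is $H$-invariant and contains $H\cap N$. It meets every factor nontrivially, so $R\not\le M\cap N$. By Lemma \ref{supp}, either $R=L$ or $R=N$. If $R=L$, then Lemma \ref{crit}(2) applies directly. If $R=N$, then $H\cap N$ is subdirect, and Lemma \ref{over} gives the decomposition of $L$ required in Lemma \ref{crit}(2).
\end{proof}

\subsection{Reduction to diagonal intervals}

\begin{proposition}\label{struct}
Let $[H,G]$ be Boolean of rank $n\ge2$, with no coatom of product type. Assume that $G=HN$ for every nontrivial normal subgroup $N$. Then:
\begin{itemize}
\item[(1)] if $n\ge3$, the interval is $T$-diagonal for some $T$;
\item[(2)] $\tb_{n-1}(H,G)\ge2^n$.
\end{itemize}
\end{proposition}
\begin{proof}
Let $N$ be a minimal normal subgroup. As $n\ge2$, it is nonabelian, say $N=T^\Omega$, and $H$ is transitive on $\Omega$. Every coatom $M$ is core-free and meets $N$ nontrivially, so $M\cap N$ is a proper subdirect subgroup.

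If $N_S\ne1$, the product of its projections is $H$-invariant, contains $H\cap N$, and meets every factor nontrivially. It lies in no coatom, so it equals $N$ by Lemma \ref{supp}. Thus $N_S$ is subdirect for $S\ne\emptyset$, and $N_\emptyset$ is trivial or subdirect.

\smallskip
(1) For $S\ne\emptyset$, let $\sigma_S$ be the partition of $N_S$. We write $\sigma_i$ and $\sigma_{ij}$ when $S$ is a singleton or a pair, and $\wedge$ for common refinement. Lemmas \ref{supp} and \ref{over} give:
\begin{itemize}
\item[$(\dagger)$] for $S\neq\emptyset$, the map $U\mapsto\sigma_U$ is an isomorphism from the lattice of sets $U\supseteq S$ onto that of $H$-invariant refinements of $\sigma_S$, larger sets giving finer partitions.
\end{itemize}
In particular, $\sigma_{S\cup S'}=\sigma_S\wedge\sigma_{S'}$ whenever $S\cap S'\ne\emptyset$.

We claim that also $\sigma_{ij}=\sigma_i\wedge\sigma_j$ for $i\ne j$. The right side lies between $\sigma_i$ and $\sigma_{ij}$, and between $\sigma_j$ and $\sigma_{ij}$. So if the claim fails, $(\dagger)$ gives $\sigma_i=\sigma_j$. Since $n\ge3$, the partition $\sigma_{[n]-i}$ strictly refines $\sigma_j=\sigma_i$. It therefore equals $\sigma_U$ for some $U\supsetneq\{i\}$. Choose $k\in U-i$. Then $(\dagger)$ for $S=\{k\}$ gives $U=[n]-i$, which is absurd.

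It follows that $\sigma_S=\bigwedge_{i\in S}\sigma_i$ for all $S\ne\emptyset$. Let $\Omega_i$ be the set of blocks of $\sigma_i$. The blocks of $\sigma_{[n]}$ are singletons, so $\Omega$ embeds in $\prod_i\Omega_i$, and $\sigma_S=\pi_S$.

\smallskip
(2) Let $n=2$. Each index $|K_i:H|=|N_{\{i\}}:N_\emptyset|$ is a power of $|T|$, so is at least $60$. As $X(H,G)$ is a connected graph,
$$\tb_1(H,G)=|G:H|-|G:K_1|-|G:K_2|+1\ge4.$$

Let $n\ge3$. The partitions $\pi_{[1]},\dots,\pi_{[n]}$ form a strict chain and are invariant under the transitive group $H$. Hence $|\Omega|\ge2^{n-1}$. By Lemma \ref{betti}, it suffices to find at least $|\Omega|/2$ inequivalent irreducible representations $V$ of $N$ with $\dim(V)h_0(V)\ge4$. Fix a nontrivial irreducible representation $W$ of $T$.

If $N_\emptyset=1$, let $N$ act on $V=W$ through any one of its $|\Omega|$ factors. Then $V_\emptyset=V$ and every $V_{\{i\}}$ is zero, so $\dim(V)h_0(V)\ge9$.

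Suppose that $N_\emptyset$ is subdirect. By transitivity, every block of every $\pi_{[n]-i}$ has at least two points, and by Lemma \ref{over} it lies in a block of the partition of $N_\emptyset$. Starting from any $\omega\in\Omega$, we can therefore change the coordinates $1,\dots,n$ in turn. We reach a point $\omega'$, in the same block for $N_\emptyset$, which differs from $\omega$ in every coordinate. In $T^{\{\omega,\omega'\}}$, the image of $N_\emptyset$ is diagonal and the image of each $N_{\{i\}}$ is everything. Take $V=W\otimes W'$ on these two factors, with $W'$ dual to $W$ as a representation of that diagonal. Then $h_0(V)=1$ and $\dim(V)\ge9$. At least $|\Omega|/2$ pairs $\{\omega,\omega'\}$ arise in this way.
\end{proof}

\subsection{The two bounds}

\begin{proof}[Proof of Theorem \ref{gen}]
Let $e$ be the number of coatoms of index $2$. Then $e\le1$, since the intersection of two such coatoms would lie in a third. We prove (1), and the bound $\tb_{n-1}\ge2^{n-e}$ when $s=n$, by induction on $n$. The case $n=0$ is trivial. For $n=1$, the complex consists of $|G:H|$ points and both claims are clear. Let $n\ge2$.

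\smallskip\noindent Case 1. \emph{Some coatom $M_i$ is of product type.} Only (1) has to be proved. The complex $X(H,G)$ is obtained from $X(K_i,G)$ by attaching cones over $|G:M_i|$ copies of $X(H,M_i)$. The long exact sequence of the pair gives
$$\tb_k(H,G)\le\tb_k(K_i,G)+|G:M_i|\,\tb_{k-1}(H,M_i).$$
The interval $[K_i,G]$ has $s$ coatoms not of product type, and $[H,M_i]$ has at least $s$ by Lemma \ref{hered}. By induction, the right side vanishes for $k<3s/4-1$.

\smallskip\noindent Case 2. \emph{$s=n$, and $H<HN<G$ for some normal subgroup $N$.} By Lemma \ref{join} and the K\"unneth formula for joins,
$$\tb_k(H,G)=\sum_{a+b=k-1}\tb_a(K_I,G)\,\tb_b(K_J,G).$$
The coatoms of these two intervals partition those of $[H,G]$. By induction, a nonzero term requires $k+1=(a+1)+(b+1)\ge3n/4$. The top Betti numbers multiply, which gives the second claim.

\smallskip\noindent Case 3. \emph{$s=n$, and there is no such $N$.} Factoring out the core of $H$ changes neither the coset poset nor the types of the coatoms. Proposition \ref{struct} then applies and gives the second claim. For $n=2$, part (1) says that $X(H,G)$ is connected, which we know. For $n\ge3$, the interval is $T$-diagonal. If $k=n-1-c<3n/4-1$, then $c>n/4\ge n/(d+1)$, and $\tb_k(H,G)=0$ by Theorem \ref{vanish}.

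\smallskip
It remains to prove sharpness. Take the $\mathrm A_5$-dual of $[1,\mathrm C_m]$, with $m$ a product of $n$ distinct primes. It has $s=n$, by Lemma \ref{crit}(2) with $L=T^\Omega$. By Theorem \ref{main}, its first nonzero Betti number is in degree $n-1-\lfloor n/4\rfloor=\lceil3n/4\rceil-1$.

For (2), take the Boolean interval $[1\times \mathrm S_2^{n-1},\mathrm S_2\times \mathrm S_3^{n-1}]$ of \cite{bp}. It has $s=n$ by solvability. Its complex is the join of one set of two points and $n-1$ sets of three points, so $\tb_{n-1}=2^{n-1}$.
\end{proof}

For a Boolean interval, the dual of Ore's theorem \cite{p1} provides an irreducible representation $V$ of $G$ whose fixed-point subspace $V^H$ differs from each $V^{K_i}$. Without coatoms of product type, we obtain more.

\begin{corollary}
If $[H,G]$ is Boolean and has no coatom of product type, then $V^H\ne\sum_iV^{K_i}$ for some irreducible representation $V$ of $G$.
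\end{corollary}
\begin{proof}
Apply Theorem \ref{gen}(2), and Lemma \ref{betti} with $N=G$ and $c=0$.
\end{proof}

\section{Examples}\label{examples}

\subsection{Negative dual Euler totients}
The overgroups of $\mathrm S_2^n$ in $\mathrm S_3^n$ correspond to the $\mathrm S_2^n$-submodules of $\mathrm C_3^n$, which is a sum of $n$ pairwise non-isomorphic simple modules. So $[\mathrm S_2^n,\mathrm S_3^n]$ is Boolean and group-complemented. The following implies Theorem \ref{ex}(1).

\begin{proposition}
Let $\hat\varphi_n$ be the dual Euler totient of the $\mathrm A_5$-dual of $[\mathrm S_2^n,\mathrm S_3^n]$. Then $\hat\varphi_{3601}<0$. If $n=60^{3^c}$ with $c\ge1$, then $\hat\varphi_n$ has the sign of $(-1)^c$.
\end{proposition}
\begin{proof}
By Lemma \ref{kurz}, $|N_S|=60^{3^{|S|}}$. Hence
$$\hat\varphi_n=60^{3^n}\sum_{j=0}^n(-1)^ja_j,\qquad a_j=\binom nj60^{-3^j}.$$
The ratios
$$\rho_j=\frac{a_{j+1}}{a_j}=\frac{n-j}{j+1}\,60^{-2\cdot3^j}$$
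decrease with $j$. For $n=3601$, we have $\rho_0=3601/3600$ and $\rho_1=1/7200$. The terms decrease from $a_1$ on, so the alternating sum is at most
$$a_0-a_1+a_2=a_1\Big(\frac1{7200}-\frac1{3601}\Big)<0.$$
For $n=60^{3^c}$, we have $\rho_{c-1}\ge n^{1/3}/(2c)>3$ and $\rho_c\le1/n<1/3$. So $\sum_{j\ne c}a_j<2a_c\sum_{k\ge1}3^{-k}=a_c$.
\end{proof}

\subsection{Torsion}
The fundamental group of a coset complex is governed by the amalgam of the defining subgroups \cite{ah}. We use this idea to build a covering from a central extension.

\begin{proposition}\label{torsion}
Let $[H^*,G^*]$ be the $T$-dual of a Boolean group-complemented interval of rank $n\ge3$. Then $H_1(\Delta(C(H^*,G^*)),\mathbb Z)$ is finite, and it maps onto the Schur multiplier $Z$ of $T$.
\end{proposition}
\begin{proof}
Finiteness follows from Theorem \ref{main}, since $n-2>n/4$.

Let $\tilde T$ be the universal central extension of $T$; it is perfect, with center $Z$. As before, regard $\{0,1\}^n$ as a subset of $\Omega$, and define
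$$\theta:Z^\Omega\to Z,\qquad\theta(f)=\prod_{\omega\in\{0,1\}^n}f(\omega)^{(-1)^{\omega_1+\dots+\omega_n}}.$$
This homomorphism is onto, and it kills every function independent of some coordinate. So $\Gamma=\tilde T^\Omega/\ker\theta$ is a perfect central extension of $N$ by $Z$. For $S\ne[n]$, let $\Gamma_S$ be the image in $\Gamma$ of the functions depending only on the coordinates in $S$. Then $\Gamma_S\cap Z=1$, so $\Gamma_S$ maps isomorphically onto $N_S$.

Let $Y$ be the poset of right cosets of the subgroups $\Gamma_S$, $S\ne[n]$. By Lemma \ref{supp} it projects onto $C(H^*,G^*)$, and $Z$ acts freely and transitively on each fiber. For each $y\in Y$, the elements above $y$ map isomorphically onto those above its image, and likewise for the elements below. So the map of order complexes is a regular covering with group $Z$.

The subgroups $\Gamma_S$ generate $\Gamma$ modulo the central subgroup $Z$. As $\Gamma$ is perfect, they generate $\Gamma$, so $Y$ is connected. The fundamental group of the base therefore maps onto $Z$. Since $Z$ is abelian, so does the first homology group.
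\end{proof}

Theorem \ref{ex}(2) follows by taking $T=\mathrm{PSL}_m(q)$ with $q\ge5$ and $q\equiv1\pmod m$. Indeed, $\mathrm{SL}_m(q)$ is then a perfect central extension of $T$ by $\mathrm C_m$, and a finite abelian group mapping onto $\mathrm C_m$ has an element of order $m$.

\begin{example}
The coset poset of the rank $3$ interval $[\mathrm A_5\times \mathrm C_{30},\mathrm A_5\wr \mathrm C_{30}]$ is Cohen-Macaulay over $\mathbb C$ by Theorem \ref{main}, but not over $\mathbb F_2$ by Proposition \ref{torsion}. No smaller rank is possible, because at rank $2$ the complex is a connected graph.
\end{example}

\end{document}
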